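\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Products of derivatives and $F_{\sigma\delta}$ games.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Pthree}{{\bf\Pi}^{0}_{3}}
\newcommand{\Sthree}{{\bf\Sigma}^{0}_{3}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defis}[thm]{Definitions}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} We determine the exact complexity of the class of products of two, or of finitely many, derivatives. Recognizing these functions is exactly as hard as deciding who wins a game with a $\Pthree$ payoff. Unlike the derivatives themselves, they therefore have no co-analytic characterization. The proof goes through a selection problem on trees.}\bigskip

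This article is about an old question in the theory of differentiation: which functions are products of derivatives? Background on derivatives can be found in [B1], and our descriptive set theoretic notation is that of [K] and [Mo]. We need the following notions.\bigskip

\noindent{\bf Definitions.} {\it (a) A function $g:[0,1]\to\mathbb R$ is a {\rm derivative} if $g=G'$ for some function $G$ differentiable at every point of $[0,1]$ (on one side at $0$ and $1$).\smallskip

\noindent (b) Let $\mathcal S$ be the Polish space $C([0,1])^\omega$. We denote by $P_n$ the set of sequences $\bar f=(f_m)\in\mathcal S$ which converge pointwise to a product of $n$ derivatives, and we put $P:=\bigcup_{n\geq 1}P_n$.\smallskip

\noindent (c) In the game with payoff $C\subseteq\omega^\omega$, players I and II alternately choose integers, and I, who starts, wins if the resulting sequence is in $C$. A subset $B$ of a Polish space $Z$ is in $\Game\Pthree$ if there is a $\Pthree$ (that is, $F_{\sigma\delta}$) set $A\subseteq Z\times\omega^\omega$ such that
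$$z\in B\ \Leftrightarrow\ \mbox{I has a winning strategy in the game with payoff }A_z.$$
The class $\Game\Sthree$ is defined in the same way. A $\Game\Pthree$ set is {\rm complete} if every $\Game\Pthree$ subset of a zero-dimensional Polish space is a continuous preimage of it.}\bigskip

Wilkosz [W] showed in 1921 that the square of a derivative need not be a derivative. A product of derivatives is of Baire class one, and Preiss [P] proved that every Baire class one function has the form $g_1g_2+g_3$, where the $g_i$ are derivatives. So the algebra generated by the derivatives is known. The products alone have proved much harder to describe, and the published results concern special classes of functions. Bruckner, Ma\v r\'\i k and Weil [BMW1] showed that a Baire class one function which vanishes almost everywhere is a product of two derivatives. Ma\v r\'\i k [M] dealt with characteristic functions, and Ma\v r\'\i k and Weil [MW1] studied the products of nonnegative derivatives. The subject is surveyed in [BMW2].\bigskip

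A request for a characterization is informal, and [B2] discusses what it may mean for the derivatives themselves. One way to make it precise is to ask how simple a condition describing the class can be. For $n=1$ the answer is due to Ajtai, and to Dougherty and Kechris (see [DK]).\bigskip

\noindent{\bf Theorem.} {\it The set $P_1$ is complete co-analytic.}\bigskip

The definition of $P_1$ begins with ``there is a function $G$'', but this quantifier can be eliminated, because Denjoy's totalization reconstructs $G$ from $G'$. One may hope for the same thing for products. Any criterion of the form ``for every point'' or ``for every closed set'', followed by a Borel condition, would show that $P_n$ is co-analytic. We show that there is no such criterion, and we find the exact complexity.\bigskip

\noindent{\bf Theorem 2.4} {\it The sets $P_n$, for $n\geq 2$, and the set $P$ are $\Game\Pthree$-complete.}\bigskip

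The upper bound comes from a characterization of the products of $n$ derivatives by an explicit game (Theorem 2.3). It makes no assumption on the signs or the integrability of the factors. The lower bound says that no characterization has lower complexity. For instance, $P_2$ cannot be obtained from the Borel sets by iterating complementation and Suslin's operation (Corollary 2.5). This settles the characterization problem in its descriptive form. The difficulty comes neither from the convergence of the sequences $\bar f$, nor from zeros or changes of sign:\bigskip

\noindent{\bf Theorem 2.2} {\it Let $B$ be a $\Game\Pthree$ subset of a zero-dimensional Polish space $Z$. There is a continuous map $z\mapsto\bar f_z$ from $Z$ into $\mathcal S$ with the following properties. Each $\bar f_z$ converges pointwise to a function $f_z:[0,1]\to[1/4,9/4]$, which equals $1$ on a compact null set and is continuous at all other points. Moreover,\smallskip

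\noindent (a) if $z\in B$, then $f_z$ is a product of two bounded positive derivatives;\smallskip

\noindent (b) if $z\notin B$, then $f_z$ is not a product of finitely many derivatives.}\bigskip

Here is the mechanism. If $f=G_1'G_2'$ with $G_1$ and $G_2$ increasing, the geometric mean of the increments of $G_1$ and $G_2$ is a superadditive function of the interval. Near a point where $f=1$, each bump of $f$ above $1$ must therefore be paid for, by letting this mean follow one of the neighbouring dips of $f$ below $1$. A factorization thus selects a dip for each bump. A selected dip disturbs the difference quotients at the points next to it, and at each point these disturbances have to die out. Section 1 shows that this selection problem encodes all $\Pthree$ games, and Section 2 applies this to derivatives. The same construction gives the\bigskip

\noindent{\bf Theorem 2.6} {\it The set of sequences in $\mathcal S$ which converge pointwise to a sum of two squares of derivatives is $\Game\Pthree$-complete.}\bigskip

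These sums are the squared speeds of everywhere differentiable plane curves. Sums of powers of derivatives were studied in [MW2].\bigskip

Several of our devices are classical. The coding of trees by differentiability conditions goes back to Mazurkiewicz [Ma]. H\"older's inequality is the usual source of necessary conditions for products (see [MW1], [BMW2]). The multiplication of a derivative by a function of bounded variation is discussed in [F]. We also use Davis's theorem [D] that every game with a $\Pthree$ or $\Sthree$ payoff is determined.

\section{Good selectors on trees.}

We use the alphabet $\Omega:=\omega\cup\{\circ,\bullet\}$, where $\circ$ and $\bullet$ are two new letters.

\begin{defis}
(a) A {\rm test tree} is a nonempty tree $T\subseteq\Omega^{<\omega}$ such that, for each $s\in T$, the set $S(s):=\{e\in\Omega : s^\frown e\in T\}$ is either $\{\circ,\bullet\}$ or a nonempty finite initial segment of $\omega$. The node $s$ is {\rm free} in the first case, and {\rm charged} in the second.\smallskip

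\noindent (b) A {\rm selector} assigns to each charged node $s$ an integer $\gamma(s)\in S(s)$. It is {\rm good} if, for every infinite branch $\beta$ of $T$ and every $j\in\omega$, there are only finitely many $m$ such that $\beta|m$ is charged and $\beta(m)=\gamma(\beta|m)=j$.
\end{defis}

A selector does not restrict the branches which have to be considered, whereas a strategy does. We get around this by letting a branch describe a whole strategy of II, rather than a single run.

\begin{thm}
Let $A$ be a $\Pthree$ subset of $\omega^\omega\times\omega^\omega$. There are test trees $T_z$, for $z\in\omega^\omega$, such that\smallskip

\noindent (a) $T_z\cap\Omega^{\leq m+1}$ depends only on $z|(2m+1)$;\smallskip

\noindent (b) I has a winning strategy in the game with payoff $A_z$ if and only if $T_z$ has a good selector.
\end{thm}

\pf Write $A=\bigcap_j\bigcup_k A_{j,k}$, where the $A_{j,k}$ are closed. For $p\in\omega^{<\omega}$, let $N_p$ be the basic open set defined by $p$. We put $r_j(z,p):=0$ if $j\geq|p|$, and
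$$r_j(z,p):=p(j)+\min\big\{k : k=|p|\ \mbox{ or }\ (N_{z||p|}\times N_p)\cap A_{j,k}\neq\emptyset\big\}$$
if $j<|p|$. This number does not decrease when $p$ is extended. Since the $A_{j,k}$ are closed,
$$(z,\alpha)\in A\ \Leftrightarrow\ \forall j\ \ \sup_l\,r_j(z,\alpha|l)<\infty.\eqno(1)$$

Enumerate without repetition the elements of odd length of $\omega^{<\omega}$, which are the positions where II moves, as $(a_i)_{i\in\omega}$. A finite word $t$ in the letters $\circ,\bullet$ has a unique expression
$$t=\circ^{n_0}\bullet\circ^{n_1}\bullet\cdots\circ^{n_{d-1}}\bullet\,\circ^{n}.$$
It codes the partial strategy $\tau_t$ for II given by $\tau_t(a_i):=n_i$ for $i<d$. We say that $p$ is {\it $t$-terminal} if $|p|$ is odd, $p\notin\mathrm{dom}(\tau_t)$, and $\tau_t(p|l)$ is defined and equal to $p(l)$ for every odd $l<|p|$. This implies that $|p|\leq 2|t|+1$.\bigskip

For $s\in\Omega^{<\omega}$, let $t_s$ be the word obtained by deleting the integers from $s$, and let $b_s(j)$ be the number of occurrences of the integer $j$ in $s$. We define $T_z$ by induction, starting from the empty sequence. Let $s\in T_z$. If there is a $t_s$-terminal $p$ such that $r_j(z,p)\leq b_s(j)$ for all $j$, then $s$ is free. Otherwise $s$ is charged, and $S(s):=\{0,\dots,2|t_s|\}$. Property (a) is clear.\bigskip

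Assume that I has a winning strategy $\sigma$. For $s\in T_z$, let $p_s$ be the unique $t_s$-terminal position consistent with $\sigma$. If $s$ is charged, there is $j$ with $b_s(j)<r_j(z,p_s)$, and we let $\gamma(s)$ be the least one. As $j<|p_s|$, we have $\gamma(s)\in S(s)$.

Let $\beta$ be an infinite branch. The positions $p_{\beta|m}$ extend each other, and their union is either finite or a run consistent with $\sigma$. By (1), $R_j:=\sup_m r_j(z,p_{\beta|m})$ is finite in both cases. If $\beta(m)=\gamma(\beta|m)=j$, then $j$ occurs fewer than $R_j$ times in $\beta|m$. This happens for at most $R_j$ values of $m$, so $\gamma$ is good.\bigskip

Assume now that I has no winning strategy, and that $\gamma$ is a good selector. By Davis's theorem, II has a winning strategy $\tau$. Put $t:=\circ^{\tau(a_0)}\bullet\circ^{\tau(a_1)}\bullet\cdots$. Let $\beta$ be the branch which follows $\gamma$ at the charged nodes and takes the next letter of $t$ at the free nodes. Since $\gamma$ is good, each integer $j$ occurs a finite number $b(j)$ of times in $\beta$. There are infinitely many free nodes on $\beta$. Indeed, otherwise $t_{\beta|m}$ would be eventually constant, and finitely many integers would fill a tail of $\beta$.

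Let $U$ be the tree of all positions $p$ which are consistent with $\tau$ and satisfy $r_j(z,p)\leq b(j)$ for all $j$. It is finitely branching, because $p(j)\leq r_j(z,p)$. For each free node $s$ of $\beta$, it contains a $t_s$-terminal position. A given position is $t|l$-terminal for only finitely many $l$, so $U$ is infinite. By K\"onig's lemma it has an infinite branch $\alpha$. This run is consistent with $\tau$, and $(z,\alpha)\in A$ by (1), which is absurd.\eop

We now attach a function to a test tree $T$. All intervals are compact and nondegenerate, and $|J|$ is the length of $J$. For every interval $J$, we fix a decomposition of its interior into non-overlapping intervals $Q$, which is locally finite in this interior and satisfies
$$|Q|\leq\mathrm{dist}(Q,\partial J)^2.$$
These intervals are the {\it blocks} of $J$. We denote by $h_J$ the function which vanishes outside the interior of $J$, equals $1/2$ at the midpoint of $J$, and is affine on each half of $J$. Its integral is $|J|/4$. We put $\nu(j):=j$ for $j\in\omega$, and $\nu(\circ):=\nu(\bullet):=0$.\bigskip

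We define the {\it cells of type $s$}, for $s\in T$, by induction on their {\it level} $m:=|s|$. The only cell of type $\emptyset$ is $[0,1]$. Let $Q$ be a block of a cell of type $s$, let $k$ be the cardinality of $S(s)$, and put
$$c(Q):=2^{-m-k-1}\,\frac{|Q|}{k+1}.$$
We cut $Q$ into $k+1$ intervals of equal length, called {\it slots}. There is one slot for each $e\in S(s)$, in a fixed order, and one extra slot. Each slot contains a concentric interval, its {\it core}, defined as follows.\medskip

\noindent - The core $E(Q)$ of the extra slot has length $c(Q)$.\smallskip

\noindent - The core $K_e(Q)$ of the slot of $e$ has length $2^{\nu(e)+1}c(Q)$. Its left half is denoted by $D_e(Q)$, and its right half by $J_e(Q)$.\medskip

\noindent The intervals $J_e(Q)$ are the cells of type $s^\frown e$. Since $\nu(e)+1\leq k$, the length of a core is at most $2^{-m-1}$ times that of its slot.\bigskip

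Let $\mathcal Q$ be the set of all blocks of all cells. Let $F_T$ be the set of points which are an endpoint of some cell, or belong to a cell of each level.

\begin{lem}
The set $F_T$ is compact and null. For $Q\in\mathcal Q$, let $w_Q$ be a linear combination of $h_{E(Q)}$ and the $h_{D_e(Q)}$, with coefficients in $[-1,1]$. Then at most one of the $w_Q$ is nonzero at any given point, and the function $w:=1+\sum_{Q\in\mathcal Q}w_Q$ has the following properties.\smallskip

\noindent (a) It has values in $[1/2,3/2]$, equals $1$ on $F_T$, and is continuous at all other points.\smallskip

\noindent (b) On a cell $J$, it equals $1$ outside the cores of the blocks of $J$.\smallskip

\noindent (c) On a block $Q\in\mathcal Q$, it equals $1+\sum_{Q'\subseteq Q}w_{Q'}$.
\end{lem}

\pf The cells of level $m+1$ are pairwise disjoint and lie in the interiors of the cells of level $m$. Their total length is at most half that of the cells of level $m$. So $F_T$ is null.

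Let $Q$ be a block of a cell $J$ of level $m$. The interiors of $E(Q)$ and of the $D_e(Q)$ lie in the interior of $J$ and meet no cell of level $m+1$. Hence all these open intervals, as $Q$ ranges over $\mathcal Q$, are pairwise disjoint and disjoint from $F_T$. This gives all the assertions except compactness and continuity.

Let $x\notin F_T$, and let $J$ be the cell of largest level containing $x$. Then $x$ is interior to $J$. By local finiteness, some neighbourhood of $x$ in the interior of $J$ meets finitely many blocks of $J$ and no cell of the next level. This neighbourhood misses $F_T$, and on it $w$ is a finite sum of continuous functions.\eop

Let $Q$ be a block of a cell of type $s$. We put
$$u_Q:=0\ \mbox{ if $s$ is free},\qquad u_Q:=h_{E(Q)}-\sum_{j\in S(s)}h_{D_j(Q)}\ \mbox{ if $s$ is charged}.$$
The function attached to $T$ is $u_T:=1+\sum_{Q\in\mathcal Q}u_Q$.

Let $u_{T,m}$ be the function obtained by keeping in this sum only the blocks of length at least $2^{-m}$ of the cells of level at most $m$. There are finitely many such blocks. So $u_{T,m}$ is continuous, it depends only on $T\cap\Omega^{\leq m+1}$, and $(u_{T,m})_m$ converges pointwise to $u_T$.

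\begin{prop}
If $T$ has a good selector, then there is a derivative $v:[0,1]\to[1/2,3/2]$ such that $v\geq u_T$, $v=1$ on $F_T$, and $v$ is continuous at all other points.
\end{prop}

\pf Let $\gamma$ be a good selector, and let $Q$ be a block of a cell of type $s$. We put $v_Q:=0$ if $s$ is free, and
$$v_Q:=h_{E(Q)}-2^{-\gamma(s)}h_{D_{\gamma(s)}(Q)}$$
if $s$ is charged. Then $v:=1+\sum_Q v_Q\geq u_T$. As $|D_j(Q)|=2^j|E(Q)|$, each $v_Q$ has integral $0$. By Lemma 1.3(c), $\int_Q(v-1)=0$ for every $Q\in\mathcal Q$. Put $V(y):=\int_0^y(v-1)$. By Lemma 1.3(a), it is enough to show that $V'(x)=0$ for each $x\in F_T$.\bigskip

\noindent{\bf First case.} The point $x$ is an endpoint of a cell $J$.\medskip

Let $y$ belong to a block $Q$ of $J$. The blocks between $x$ and $Q$ contribute nothing to the integral, so $|V(y)-V(x)|\leq|Q|\leq|y-x|^2$. This deals with the side of $x$ on which $J$ lies. If there is another side, then $J$ has the form $J_e(Q')$. Just to the right of $J$ we have $v=1$, and just to the left of $J$ the function $v-1$ is a multiple of $h_{D_e(Q')}$. So $v$ tends to $1$ at $x$ from that side.\bigskip

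\noindent{\bf Second case.} There are an infinite branch $\beta$ and cells $J_m$ of type $\beta|m$ with $\bigcap_mJ_m=\{x\}$.\medskip

Among the slots of the blocks of $J_m$, let $L_m$ be the one containing $J_{m+1}$. We first show that
$$|V(y)-V(x)|\leq 2^{-m}|y-x|\quad\mbox{ if }y\in J_m\setminus L_m.\eqno(2)$$
Let $H$ be the interval with endpoints $x$ and $y$. Let $L$ be a slot of a block of $J_m$ whose core meets $H$. One of the points $x,y$ is not interior to $L$, so $|H\cap L|\geq|L|/4$. The total length of the cores of these slots is thus at most $2^{-m-1}\cdot4|H|$. Now (2) follows from Lemma 1.3(b) and the inequality $|v-1|\leq 1/2$.

Put $\varepsilon_m:=2^{-j}$ if $\beta|m$ is charged and $\beta(m)=\gamma(\beta|m)=j$, and $\varepsilon_m:=0$ otherwise. Since $\gamma$ is good, $\varepsilon_m$ tends to $0$. Moreover, $|v-1|\leq\varepsilon_m$ on $L_m\setminus J_{m+1}$. Let $y\in L_m\setminus J_{m+1}$, and let $y'$ be the endpoint of $J_{m+1}$ between $x$ and $y$. Then $|V(y)-V(y')|\leq\varepsilon_m|y-y'|$, and (2) applies to $y'$ at level $m+1$. Altogether,
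$$|V(y)-V(x)|\leq(2^{-m}+\varepsilon_m)\,|y-x|\quad\mbox{ if }y\in J_m\setminus J_{m+1}.$$
As $x$ is interior to each $J_m$, we get $V'(x)=0$.\eop

The next result goes in the other direction.

\begin{prop}
Let $\alpha>0$, and let $\mu$ be a real function on the subintervals of $[0,1]$ such that\smallskip

\noindent (i) $\mu(H)\geq\int_Hu_T^\alpha$;\smallskip

\noindent (ii) $\mu(H)\geq\sum_l\mu(H_l)$ whenever $(H_l)$ is a finite or infinite sequence of non-overlapping subintervals of $H$ which cover $H$ up to a countable set;\smallskip

\noindent (iii) for each $x\in F_T$, the ratio $\mu(H)/|H|$ tends to $1$ when $x\in H$ and $|H|\to0$.\smallskip

\noindent Then $T$ has a good selector.
\end{prop}

\pf Let $\delta>0$ be the mean value of $(1+h_E)^\alpha-1$ on an interval $E$. It does not depend on $E$. Let $s$ be a charged node, and let $J$ be a cell of type $s$. We claim that there are a block $Q$ of $J$ and $j\in S(s)$ such that
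$$\mu\big(K_j(Q)\big)\leq(1-2^{-2j-3}\delta)\,|K_j(Q)|.\eqno(3)$$
Assume not. Then $\mu(K_j(Q))\geq|K_j(Q)|-2^{-j-2}\delta\,c(Q)$ for all $Q$ and $j$. Cut $Q$ into the cores $K_j(Q)$ and the finitely many remaining intervals, on which $u_T=1+h_{E(Q)}$. By (i) and (ii),
$$\mu(Q)\geq|Q|+\delta\,c(Q)-\sum_j2^{-j-2}\delta\,c(Q)\geq|Q|+\tfrac12\,\delta\,c(Q).$$
The ratio $\kappa:=c(Q)/|Q|$ is the same for all the blocks of $J$. Let $x$ be the left endpoint of $J$, and let $y$ be an endpoint of one of these blocks. By (ii), $\mu([x,y])\geq(1+\delta\kappa/2)(y-x)$. Since $y$ can be taken arbitrarily close to $x$, this contradicts (iii). The claim is proved.\bigskip

We now choose inductively a cell $J^s$ of type $s$ and a block $Q^s$ of $J^s$, for each $s\in T$, starting with $J^\emptyset:=[0,1]$. If $s$ is free, $Q^s$ is arbitrary. If $s$ is charged, we choose $Q^s$ and $j=\gamma(s)$ satisfying (3). In both cases we put $J^{s^\frown e}:=J_e(Q^s)$.

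Let $\beta$ be an infinite branch, and let $x\in F_T$ be the point common to the cells $J^{\beta|m}$. If $\beta(m)=\gamma(\beta|m)=j$, then the interval $K_j(Q^{\beta|m})$ contains $x$, has length at most $2^{-m}$, and satisfies (3). For a fixed $j$, this happens only finitely often, by (iii). So $\gamma$ is good.\eop

\section{Applications to products of derivatives.}

We first turn the derivative given by Proposition 1.4 into a factorization.

\begin{lem}
Let $F$ be a closed subset of $[0,1]$ containing $0$ and $1$. Let $u,v:[0,1]\to[1/2,3/2]$ be functions which agree on $F$ and are continuous at all other points. Assume that $v$ is a derivative.\smallskip

\noindent (a) If $u\leq v$, then $u^2$ is a product of two bounded positive derivatives.\smallskip

\noindent (b) If $u\geq v$, then $u^2$ is a sum of two squares of derivatives.
\end{lem}

\pf Let $\mathcal R$ be the set of blocks of the closures of the components of $[0,1]\setminus F$. Let $g$ be a bounded real or complex function which equals $v$ on $F$, is continuous at all other points, and satisfies $\int_Rg=\int_Rv$ for each $R\in\mathcal R$. Then $g$ is a derivative. Indeed, $W(y):=\int_0^y(g-v)$ vanishes on $F$ and at the endpoints of the blocks. So
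$$|W(y)|\leq\sup|g-v|\cdot\mathrm{dist}(y,F)^2.$$
Hence $W'=0=g-v$ on $F$, and $W'=g-v$ elsewhere by continuity.\bigskip

For $R=[a,b]\in\mathcal R$ and $y\in R$, put $\theta(y):=2\pi\int_a^yu\,\big/\int_Ru$. For every complex number $\zeta$, a change of variable gives
$$\int_Ru\,e^{\zeta\sin\theta}=M(\zeta)\int_Ru,\qquad\mbox{ where }\ M(\zeta):=\frac1{2\pi}\int_0^{2\pi}e^{\zeta\sin t}\,dt.$$
The function $M$ is continuous and even, and $M(0)=1$. Note that $u\,e^{\zeta\sin\theta}=u$ at $a$ and $b$.\bigskip

\noindent (a) Fix $\kappa_0>0$ with $M(\kappa_0)\geq3$. For each $R$, choose $\kappa_R\in[0,\kappa_0]$ with $M(\kappa_R)=\int_Rv\big/\int_Ru$. Put $g_\pm:=u\,e^{\pm\kappa_R\sin\theta}$ on $R$, and $g_\pm:=u$ on $F$. By the first paragraph, $g_+$ and $g_-$ are derivatives. They are bounded and positive, and their product is $u^2$.\bigskip

\noindent (b) For real $\kappa$, the number $M(i\kappa)$ is real and tends to $0$ as $\kappa\to\infty$ (it is the Bessel function of order $0$). So we can choose a real $\kappa_R$ with $M(i\kappa_R)=\int_Rv\big/\int_Ru$. Put $g:=u\,e^{i\kappa_R\sin\theta}$ on $R$, and $g:=u$ on $F$. The real and imaginary parts of $g$ are derivatives, and $|g|^2=u^2$.\eop

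In the sequel, $G(H)$ denotes the increment of a function $G$ on an interval $H$.

\begin{thm}
Let $B$ be a $\Game\Pthree$ subset of a zero-dimensional Polish space $Z$. There is a continuous map $z\mapsto\bar f_z$ from $Z$ into $\mathcal S$ with the following properties. Each $\bar f_z$ converges pointwise to a function $f_z:[0,1]\to[1/4,9/4]$, which equals $1$ on a compact null set and is continuous at all other points. Moreover,\smallskip

\noindent (a) if $z\in B$, then $f_z$ is a product of two bounded positive derivatives;\smallskip

\noindent (b) if $z\notin B$, then $f_z$ is not a product of finitely many derivatives.
\end{thm}

\pf As $Z$ is homeomorphic to a closed subset of $\omega^\omega$, we may assume that $Z=\omega^\omega$. Theorem 1.2 gives test trees $T_z$ such that $z\in B$ exactly when $T_z$ has a good selector. We put $\bar f_z:=(u_{T_z,m}^2)_m$. Each coordinate of $\bar f_z$ is a locally constant function of $z$, and the limit is $f_z=u_{T_z}^2$. Lemma 1.3 gives the stated regularity. Assertion (a) follows from Proposition 1.4 and Lemma 2.1(a).\bigskip

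For (b), assume that $f_z=g_1\cdots g_n$, where $g_i=G_i'$. The functions $g_i$ do not vanish, so they have constant sign by Darboux's theorem. As $f_z>0$, we may assume that they are all positive. Then $G_i$ is increasing, and $G_i(H)\geq\int_Hg_i$. Put
$$\mu(H):=\big(G_1(H)\cdots G_n(H)\big)^{1/n}.$$
We check the hypotheses of Proposition 1.5, with $\alpha=2/n$. H\"older's inequality for integrals gives (i), and H\"older's inequality for sums gives (ii). When $x\in H$ and $|H|\to0$, the ratio $G_i(H)/|H|$ tends to $g_i(x)$, which gives (iii). So $T_z$ has a good selector, and $z\in B$.\eop

We come to the upper bound. Fix $n\geq1$. For $a\in\mathbb R^n$, let $\|a\|$ be the Euclidean norm, and put $\Phi(a):=a_1\cdots a_n$. The oscillation $\osc(\varphi,J)$ is the supremum of $\|\varphi(y)-\varphi(y')\|$ for $y,y'\in J$. The midpoint of a dyadic interval $I\subseteq[0,1]$ is denoted by $e_I$.\bigskip

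Let $\bar f\in\mathcal S$. The game $\Gamma_n(\bar f)$ starts with $I_0:=[0,1]$. In round $k$, player I chooses a polynomial map $q_k:\mathbb R\to\mathbb R^n$ with rational coefficients. Then II chooses one of the two closed halves of $I_k$, which becomes $I_{k+1}$. At the end, let $x$ be the point common to the intervals $I_k$. We put $e_k:=e_{I_k}$,
$$p_k(y):=(y-e_k)\,q_k(y),\qquad\mbox{ and }\qquad d_k(y):=\frac{p_k(y)-p_k(x)}{y-x}\ \mbox{ for }y\in I_k\setminus I_{k+1}.$$
Player I wins if the following three conditions hold.\medskip

\noindent (W1) $\osc(p_k-p_l,I_l)\leq3\cdot2^{-k}\max_{y\in I_l}|y-e_k|$ whenever $k<l$.\smallskip

\noindent (W2) There is $a\in\mathbb R^n$ such that $\sup_{y\in I_k\setminus I_{k+1}}\|d_k(y)-a\|\to0$ and $f_m(x)\to\Phi(a)$.\smallskip

\noindent (W3) If $x=e_k$, then this $a$ satisfies $|a_i-q_{k,i}(e_k)|\leq4^{-k-1}|q_{k,i}(e_k)|$ for each $i$.\medskip

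Thus I gives local approximations to the primitives of the factors. A dyadic point of $(0,1)$ is reached by two runs, and I does not have to produce the same vector $a$ in both. Condition (W3) makes the discrepancy small enough to be repaired.

\begin{thm}
A sequence $\bar f\in\mathcal S$ is in $P_n$ if and only if I has a winning strategy in $\Gamma_n(\bar f)$.
\end{thm}

\pf A strategy for I amounts to a polynomial map $q_I$ for each dyadic interval $I$. We write $p_I(y):=(y-e_I)q_I(y)$. Suppose that a function $G:[0,1]\to\mathbb R^n$ and a constant $C$ satisfy
$$\|G(y)-G(e_I)-p_I(y)\|\leq C\,|I|\,|y-e_I|\quad\mbox{ for all dyadic $I$ and all }y\in I.\eqno(4)$$
In a run following the strategy, $e_k$ lies between $x$ and any point $y$ of $I_k\setminus I_{k+1}$. Therefore
$$\Big\|d_k(y)-\frac{G(y)-G(x)}{y-x}\Big\|\leq C\,2^{-k}\quad\mbox{ for }y\in I_k\setminus I_{k+1}.\eqno(5)$$

Assume first that $\bar f$ converges pointwise to $\Phi(G')$, where $G:[0,1]\to\mathbb R^n$ is differentiable. Let $I$ be a dyadic interval of length $2^{-k}$. The quotient $(G(y)-G(e_I))/(y-e_I)$ extends continuously to $I$, with the value $G'(e_I)$ at $e_I$. We choose a rational polynomial map $q_I$ which is uniformly within $2^{-k}$ of it on $I$, and satisfies
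$$|G_i'(e_I)-q_{I,i}(e_I)|\leq4^{-k-1}|q_{I,i}(e_I)|\quad\mbox{ for each }i.$$
If $G_i'(e_I)\neq0$, any close enough approximation has this last property. If $G_i'(e_I)=0$, we subtract from a close approximation its value at $e_I$, which is rational.

Then (4) holds with $C=1$. By (5), conditions (W2) and (W3) hold with $a=G'(x)$. Let $k<l$, and put $\Delta:=\max_{y\in I_l}|y-e_k|$. As $I_l$ lies on one side of $e_k$, we have $\Delta\geq|I_l|$. By (4),
$$\osc(p_k-p_l,I_l)\leq\osc(p_k-G,I_l)+\osc(G-p_l,I_l)\leq2\cdot2^{-k}\Delta+|I_l|^2\leq3\cdot2^{-k}\Delta.$$
So the strategy is winning.\bigskip

Conversely, let $(q_I)$ be a winning strategy. Every point of $[0,1]$ is reached by some run, so $\bar f$ has a pointwise limit $f$. Let $G^k$ be the continuous function which vanishes at $0$ and differs from $p_I$ by a constant on each dyadic interval $I$ of length $2^{-k}$. By (W1),
$$\osc(G^{k+1}-G^k,J)\leq3\cdot2^{-k}|J|$$
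for the dyadic intervals $J$ of length $2^{-k-1}$. By addition, this also holds for the longer dyadic intervals. So $(G^k)$ converges uniformly to a continuous function $G$, and $\osc(G-p_J,J)\leq6|J|^2$ for every dyadic $J$.

Let $I$ be dyadic and $y\in I\setminus\{e_I\}$. Let $J$ be the smallest dyadic interval which contains $y$ and has $e_I$ as an endpoint. Then $|J|\leq|I|/2$ and $|J|\leq2|y-e_I|$. Using (W1) again, we get
$$\|G(y)-G(e_I)-p_I(y)\|\leq\osc(G-p_J,J)+\osc(p_J-p_I,J)\leq6|J|^2+3|I||J|\leq12\,|I|\,|y-e_I|.$$
So (4) and (5) hold with $C=12$.\bigskip

Let $\mathbb D$ be the set of dyadic rationals of $(0,1)$. If $x\notin\mathbb D$, the intervals of the run reaching $x$ are neighbourhoods of $x$ in $[0,1]$. By (5) and (W2), $G$ is differentiable at $x$, and $\Phi(G'(x))=f(x)$.

Now let $x=e_I$, where $|I|=2^{-k}$. The two runs reaching $x$ show that $G$ has a left derivative $a^-$ and a right derivative $a^+$ at $x$, and that $\Phi(a^-)=\Phi(a^+)=f(x)$. By (W3), for each $i$, either $a_i^-=a_i^+=0$, or these two numbers are nonzero and have the same sign, with $|\log(a_i^-/a_i^+)|\leq4^{-k}$. Hence there is $\lambda(x)\in\mathbb R^n$ such that
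$$a_i^-=\exp(\lambda_i(x))\,a_i^+,\qquad\sum_i\lambda_i(x)=0,\qquad|\lambda_i(x)|\leq n\,4^{-k}.$$
Indeed, if no coordinate vanishes, the logarithms have sum $0$ because the two products are equal. If some coordinates vanish, we use one of them to make the sum $0$, and we put $\lambda_i(x):=0$ for the other vanishing ones.\bigskip

There are $2^k$ dyadic intervals of length $2^{-k}$, so $\sum_{x\in\mathbb D}|\lambda_i(x)|$ is finite. The functions
$$\psi_i(y):=\exp\Big(\sum_{x\in\mathbb D,\ x<y}\lambda_i(x)\Big)$$
therefore have bounded variation, and their product is $1$. They are left continuous everywhere and continuous outside $\mathbb D$. For $x\in\mathbb D$, we have $\psi_i(x+)=\exp(\lambda_i(x))\psi_i(x)$. As $G_i$ is continuous, the Riemann-Stieltjes integral $\tilde G_i(y):=\int_0^y\psi_i\,dG_i$ exists.

Let $x<y$. Let $\varphi$ be equal to $\psi_i-\psi_i(x+)$ on $(x,y]$, and to $0$ at $x$. An integration by parts gives
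$$\big|\tilde G_i([x,y])-\psi_i(x+)\,G_i([x,y])\big|=\Big|\int_x^y\varphi\,dG_i\Big|\leq2\,\mathrm{Var}(\varphi,[x,y])\,\sup_{[x,y]}|G_i-G_i(x)|.$$
When $y$ decreases to $x$, the variation tends to $0$ and the supremum is $O(y-x)$. So the right derivative of $\tilde G_i$ at $x$ is $\psi_i(x+)$ times that of $G_i$. In the same way, its left derivative is $\psi_i(x)$ times that of $G_i$. By the choice of $\lambda$, these two numbers agree, even when $x\in\mathbb D$. Thus the functions $\tilde G_i$ are differentiable everywhere, and $\tilde G_1'\cdots\tilde G_n'=f$.\eop

\begin{thm}
The sets $P_n$, for $n\geq2$, and the set $P$ are $\Game\Pthree$-complete.
\end{thm}

\pf Since the constant $1$ is a derivative, $P_2\subseteq P_n\subseteq P$. By Theorem 2.2, every $\Game\Pthree$ subset of a zero-dimensional Polish space is a continuous preimage of each of these sets.\bigskip

Let us code the moves of $\Gamma_n(\bar f)$ by integers, and check that the winning condition is $\Pthree$ in $\bar f$ and the run. The point $x$ is a continuous function of the run, so each $f_m(x)$ is a continuous function of $\bar f$ and the run. For a rational $y$, the condition $y\in I_k\setminus I_{k+1}$ is clopen, and $d_k(y)$ is continuous on the set where it holds.

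Condition (W1) is closed. By Cauchy's criterion, (W2) says that for every $r$ there is $N$ such that
$$\|d_k(y)-d_l(y')\|\leq2^{-r}\quad\mbox{ and }\quad|\Phi(d_k(y))-f_m(x)|\leq2^{-r}$$
for all $k,l,m\geq N$ and all rationals $y\in I_k\setminus I_{k+1}$ and $y'\in I_l\setminus I_{l+1}$. This is a $\Pthree$ condition. When (W2) holds, (W3) says that for all $k$, $i$ and $r$, either $x\neq e_k$, or there is $N$ such that
$$|d_{l,i}(y)-q_{k,i}(e_k)|\leq4^{-k-1}|q_{k,i}(e_k)|+2^{-r}$$
for all $l\geq N$ and all rationals $y\in I_l\setminus I_{l+1}$. This condition is $\Pthree$ too.

By Theorem 2.3, $P_n$ is in $\Game\Pthree$. For $P$, we let I announce $n$ together with his first move.\eop

Kolmogorov's $R$-sets form a class which contains the Borel sets and is closed under complementation, Suslin's operation and continuous preimages. Burgess [Bu] proved that the $R$-sets of $\omega^\omega$ are the sets obtained by applying the game quantifier to ${\bf\Delta}^0_3$ sets. In particular, they are in $\Game\Sthree$.

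\begin{cor}
(a) Let $\Lambda\subseteq\mathcal S$ be a $\Game\Sthree$ set or an $R$-set, for instance an analytic or co-analytic set. If $\Lambda$ contains $P_2$, then it contains a pointwise convergent sequence whose limit is not a product of finitely many derivatives.\smallskip

\noindent (b) For every $z_0\in\omega^\omega$, there is $\bar f\in P_2$ such that no pair $(G_1,G_2)$ with $G_1'G_2'=\lim\bar f$ is hyperarithmetic in $(\bar f,z_0)$.
\end{cor}

\pf (a) Let $U\subseteq(\omega^\omega)^3$ be universal for the $\Pthree$ subsets of $(\omega^\omega)^2$. Let $B$ be the set of $z$ such that I has a winning strategy in the game with payoff $U_{z,z}$. Then $B$ is in $\Game\Pthree$ and, by diagonalization, its complement is not. By Davis's theorem, the complement of a $\Game\Sthree$ set is in $\Game\Pthree$. So $B$ is not in $\Game\Sthree$. If the conclusion failed, $B$ would be the preimage of $\Lambda$ under the map given by Theorem 2.2, hence in $\Game\Sthree$.\bigskip

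\noindent (b) The relation ``$G_1$ and $G_2$ are differentiable everywhere, and $\bar f$ converges pointwise to $G_1'G_2'$'' is ${\it\Pi}^1_1$. If (b) failed for $z_0$, the theorem on restricted quantification ([Mo], 4D.3) would show that $P_2$ is ${\it\Pi}^1_1(z_0)$. This contradicts (a).\eop

Part (a) says that no co-analytic necessary condition for being a product of two derivatives is sufficient. Part (b) contrasts with the case $n=1$, where the primitive vanishing at $0$ is always hyperarithmetic in $\bar f$ (see [DK]).

\begin{thm}
The set of sequences in $\mathcal S$ which converge pointwise to a sum of two squares of derivatives is $\Game\Pthree$-complete.
\end{thm}

\pf For the lower bound, we argue as for Theorem 2.2, with the sequences $((2-u_{T_z,m})^2)_m$. We have to show that a test tree $T$ has a good selector exactly when $(2-u_T)^2$ is a sum of two squares of derivatives.

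If $T$ has a good selector, let $v$ be given by Proposition 1.4, and apply Lemma 2.1(b) to $2-u_T$ and $2-v$. Conversely, assume that $G:[0,1]\to\mathbb R^2$ is differentiable and that $\|G'\|=2-u_T$. Then $G$ is Lipschitz, so $G(H)=\int_HG'$. Put
$$\mu(H):=2|H|-\|G(H)\|.$$
The triangle inequality gives conditions (i) and (ii) of Proposition 1.5, with $\alpha=1$. Condition (iii) holds because $\|G'\|=1$ on $F_T$. So $T$ has a good selector.\bigskip

For the upper bound, we identify $\mathbb R^2$ with $\mathbb C$. We use the game $\Gamma_2(\bar f)$ with $\Phi(a):=|a|^2$, and we replace the inequalities of (W3) with the single inequality
$$|a-q_k(e_k)|\leq4^{-k-1}|q_k(e_k)|.$$
The proof of Theorem 2.3 applies to the one complex function $G$, and only the choice of $\lambda(x)$ changes. At $x=e_I$, where $|I|=2^{-k}$, the one-sided derivatives $a^-$ and $a^+$ have the same modulus. Either both are zero, or the angle between them is at most $2\arcsin(4^{-k-1})\leq4^{-k}$. So $a^-=\exp(\lambda(x))\,a^+$, where $\lambda(x)$ is purely imaginary and $|\lambda(x)|\leq4^{-k}$. The resulting multiplier $\psi$ has modulus $1$. Hence $\tilde G(y):=\int_0^y\psi\,dG$ is differentiable everywhere, and $|\tilde G'|^2=\lim\bar f$. The winning condition is $\Pthree$, as in the proof of Theorem 2.4.\eop

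\section{References.}

\noindent [B1]\ \ A. M. Bruckner, {\it Differentiation of real functions,} 2nd ed., CRM Monograph Series 5, Amer. Math. Soc., 1994

\noindent [B2]\ \ A. M. Bruckner, {\it The problem of characterizing derivatives revisited,} Real Anal. Exchange 21 (1995/96), 112-133

\noindent [BMW1]\ \ A. M. Bruckner, J. Ma\v r\'\i k and C. E. Weil, {\it Baire one, null functions,} Contemp. Math. 42 (1985), 29-41

\noindent [BMW2]\ \ A. M. Bruckner, J. Ma\v r\'\i k and C. E. Weil, {\it Some aspects of products of derivatives,} Amer. Math. Monthly 99 (1992), 134-145

\noindent [Bu]\ \ J. P. Burgess, {\it Classical hierarchies from a modern standpoint. Part II. $R$-sets,} Fund. Math. 115 (1983), 97-105

\noindent [D]\ \ M. Davis, {\it Infinite games of perfect information,} Advances in game theory, Ann. of Math. Studies 52 (1964), 85-101

\noindent [DK]\ \ R. Dougherty and A. S. Kechris, {\it The complexity of antidifferentiation,} Adv. Math. 88 (1991), 145-169

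\noindent [F]\ \ R. Fleissner, {\it Multiplication and the fundamental theorem of calculus: a survey,} Real Anal. Exchange 2 (1976), 7-34

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory,} Springer-Verlag, 1995

\noindent [M]\ \ J. Ma\v r\'\i k, {\it Characteristic functions and products of derivatives,} Real Anal. Exchange 16 (1990/91), 245-254

\noindent [MW1]\ \ J. Ma\v r\'\i k and C. E. Weil, {\it Products of powers of nonnegative derivatives,} Trans. Amer. Math. Soc. 276 (1983), 361-373

\noindent [MW2]\ \ J. Ma\v r\'\i k and C. E. Weil, {\it Sums of powers of derivatives,} Proc. Amer. Math. Soc. 112 (1991), 807-817

\noindent [Ma]\ \ S. Mazurkiewicz, {\it \"Uber die Menge der differenzierbaren Funktionen,} Fund. Math. 27 (1936), 244-249

\noindent [Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\noindent [P]\ \ D. Preiss, {\it Algebra generated by derivatives,} Real Anal. Exchange 8 (1982/83), 208-216

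\noindent [W]\ \ W. Wilkosz, {\it Some properties of derivative functions,} Fund. Math. 2 (1921), 145-154

\end{document}
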